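\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sB}{\mathscr B}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{\bf Equilibrium HJB Equations without Ellipticity\\ --- Generic Nonexistence and Representation by BSVIEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlocal parabolic equations of the kind that represent adapted solutions of backward stochastic Volterra integral equations (BSVIEs) also occur as equilibrium Hamilton--Jacobi--Bellman equations in time-inconsistent control. It has been open whether the latter are solvable when the noise is degenerate. We show that in general they are not, and we locate two sharp boundaries. For arbitrary additive noise, an equilibrium exists on a short horizon if the data are of Gevrey class $2$. For scalar deterministic problems, including the Ramsey model with hyperbolic discounting, a generic terminal cost in any larger Gevrey class, or in $C^\infty$, admits no Lipschitz equilibrium on any horizon. In a model problem this extends to all equilibria with continuous cost. Finally, when the control enters through a constant matrix, the equation is locally well-posed for smooth costs if and only if the control acts in the range of the noise, which is the case in which the equation represents a BSVIE.
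\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space, let $\sigma\in\R^{n\times d}$ be any matrix, possibly zero, and let $U\subseteq\R^m$. Consider the state equation
\begin{equation}\label{state}
dX(s)=b(s,X(s),u(s))\,ds+\sigma\,dW(s),\quad s\in[t,T],\qquad X(t)=x,
\end{equation}
with $U$-valued controls and the cost functional
\begin{equation}\label{cost}
J(t,x;u(\cdot))=\E\Big[\int_t^Tg(t,s,X(s),u(s))\,ds+h(t,X(T))\Big].
\end{equation}
Since $g$ and $h$ depend on the initial time $t$, a plan that is optimal now need not remain so, and one looks for an equilibrium instead.

A \emph{strategy} on $[S,T]$ is a Borel map $\Psi:[S,T]\times\R^n\to U$ whose closed-loop equation has a unique solution, of finite cost, from every initial pair. It is an \emph{equilibrium} if
\begin{equation}\label{spike}
\liminf_{\eps\downarrow0}\frac{J(t,x;u\oplus_\eps\Psi)-J(t,x;\Psi)}{\eps}\ge0,
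\qquad(t,x,u)\in[S,T)\times\R^n\times U.
\end{equation}
Here $u\oplus_\eps\Psi$ uses the constant $u$ on $[t,t+\eps)$ and $\Psi$ afterwards. Let $\Theta(t,s,x)$ be the cost of following $\Psi$ from $(s,x)$, evaluated with $g(t,\cdot)$ and $h(t,\cdot)$. We call $\Theta$ the \emph{cost function} of $\Psi$. Put $\cL=\frac12\operatorname{tr}(\sigma\sigma^\top D_x^2)$ and $\Delta[S,T]=\{(t,s):S\le t\le s\le T\}$. Smooth equilibria are described by the \emph{equilibrium Hamilton--Jacobi--Bellman (HJB) equation} on $\Delta[S,T]\times\R^n$:
\begin{equation}\label{HJB}
\left\{\begin{aligned}
&\Theta_s+\cL\Theta+\Theta_x\cdot b(s,x,\Psi(s,x))+g(t,s,x,\Psi(s,x))=0,\qquad\Theta(t,T,x)=h(t,x),\\
&\Psi(s,x)=\operatorname*{argmin}_{u\in U}\big\{\Theta_x(s,s,x)\cdot b(s,x,u)+g(s,s,x,u)\big\}.
\end{aligned}\right.
\end{equation}

Let us compare this with a \emph{backward stochastic Volterra integral equation} (BSVIE)
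\[
Y(t)=h(t,X(T))+\int_t^Tf(t,s,X(s),Y(s),Z(t,s))\,ds-\int_t^TZ(t,s)\,dW(s),
\]
where $X$ has an uncontrolled drift $b_0$. T.~Wang and Yong \cite{WY} showed, in a more general setting, that $Y(t)=\Theta(t,t,X(t))$ and $Z(t,s)=\Theta_x(t,s,X(s))^\top\sigma$, where $\Theta$ solves the \emph{representation PDE}
\begin{equation}\label{rep}
\Theta_s+\cL\Theta+\Theta_x\cdot b_0+f\big(t,s,x,\Theta(s,s,x),\Theta_x^\top\sigma\big)=0 .
\end{equation}
They solved \eqref{rep} under uniform ellipticity, and they ended their paper by asking for the intrinsic relation between BSVIEs and time-inconsistent control. Later constructions of classical solutions of \eqref{rep} are probabilistic and do not rest on parabolic smoothing \cite{HW,WYZ}. One might expect the same to be possible for \eqref{HJB}.

The equilibrium problem goes back to Strotz \cite{Strotz}. Ekeland and Lazrak \cite{EL} formulated it for the deterministic Ramsey model. They announced, without proof, a local existence theorem of Ekeland and Nirenberg for analytic data, and left the general case open. Yong \cite{Y12} derived \eqref{HJB} and solved it for nondegenerate noise; see \cite{BKM,WYY,LP,WYZZ} for further developments. H.~Wang and Yong \cite{HWY} connected it with BSVIEs that contain $Z(s,s)$. Hern\'andez and Possama\"i \cite{HP} developed a non-Markovian theory in which the controlled drift lies in the range of the volatility. Linear-quadratic problems can be treated without noise \cite{Y11}. For nonlinear problems, the degenerate case is listed as open in \cite{MY,HWY,MZ}, and again in 2025 in \cite{WeiY}. Continuous equilibria can fail to exist in a stationary discrete-time savings model with a borrowing limit \cite{CE}; see \cite{CW} for related continuous-time models. We know of no earlier obstruction for smooth unconstrained problems on arbitrarily short horizons.

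The following theorem summarizes our results. Here ``generic'' means outside a set of first Baire category. The precise statements are Theorems \ref{Tgev}, \ref{Tnon}, \ref{Tmodel}, \ref{Trange} and Corollary \ref{Cdisc}.

\begin{theorem}\label{main}
{\rm(i)} If the data are of Gevrey class $2$, then \eqref{HJB} has a unique solution in that class, and an equilibrium exists, on a time interval that does not depend on $\sigma$.

{\rm(ii)} The index $2$ is optimal. Let $n=1$, $\dot X=u$, and
\begin{equation}\label{disc}
J(t,x;u(\cdot))=\int_t^T\lambda(s-t)g^0(s,X,u)\,ds+\lambda(T-t)\varphi(X(T)),
\end{equation}
where $\lambda>0$ and $g^0$ are any smooth functions with $(\log\lambda)''(0)\ne0$ and $g^0_{uu}>0$. For generic $\varphi$ in $C^\infty$, or in a Gevrey class of index $\gamma>2$, there is no Lipschitz equilibrium near any terminal point. For the cost
\begin{equation}\label{model}
J(t,x;u(\cdot))=\frac12\int_t^Tu^2\,ds+(T-t)X(T)+\varphi(X(T))
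\end{equation}
and generic $\varphi$, no equilibrium on any interval $[S,T]$ has a continuous cost function.

{\rm(iii)} Let $b=b_0(s,x)+Bu$, in any dimension. Then \eqref{HJB} is locally well-posed for smooth costs if and only if $\Ran B\subseteq\Ran\sigma$. In that case it is the representation PDE of a BSVIE.
\end{theorem}

The mechanism is visible in \eqref{model}. Let $X(\tau,y)$ be the position at time $T-\tau$ of the equilibrium trajectory that ends at $y$. For smooth solutions, \eqref{HJB} becomes
\[
X_{\tau\tau}X_y=1,\qquad X(0,y)=y,\qquad X_\tau(0,y)=\varphi'(y).
\]
This equation is parabolic, but its evolution variable is $y$. Thus two conditions are imposed on a lateral boundary, where only one can be prescribed. In the general case we prove a parabolic inequality of this kind for the difference of two Lipschitz equilibria. We then count: the terminal costs that admit an equilibrium have, up to a logarithm, no more metric entropy than a ball of Gevrey class $2$.

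Several tools are borrowed. Part (i) follows the Gevrey theory of equations with double characteristics \cite{LO}; the index $2$ also occurs for the Prandtl equation \cite{GD,DG}. Covering arguments based on estimates for differences are used for attractors \cite{EMZ}, and entropy comparisons are used for inverse problems \cite{Man,KRS}. Partial Legendre transforms are standard for free boundaries \cite{KN}. See \cite{Met} for nonsolvability of nonhyperbolic first-order systems. The sufficiency in (iii) is in the spirit of \cite{HWY,HP}; the main point there is necessity.

Section 2 reduces \eqref{HJB} to a fixed point problem. Sections 3, 4 and 5 prove the three parts of Theorem \ref{main}, and Section 6 records what remains open.

\section{Reduction of the Equilibrium HJB Equation}

Let $\sB$ be the class of functions whose $x$-derivatives of all orders $k\ge0$ are bounded and jointly continuous. The letter $K$ denotes constants that may change from line to line.

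\medskip\noindent{\bf(H1)} The maps $b,g,g_t,h,h_t$ are continuous, and $h_x,h_{tx}\in\sB$. For each fixed $u$, the maps $b,g$ are bounded and $b$ is uniformly Lipschitz in $x$. The function $u\mapsto p\cdot b(s,x,u)+g(s,s,x,u)$ has a unique minimizer $\psi(s,x,p)$, and $\psi$ is continuous. The minimum $H(s,x,p)$ and the function $G(t,s,x,p)=-g_t(t,s,x,\psi(s,x,p))$ have continuous $(x,p)$-derivatives of all orders $k\ge0$, which are bounded when $p$ is bounded.

\medskip
A \emph{regular solution} on $[S,T]$ is a classical solution of \eqref{HJB} with $\Theta,\Theta_t$ continuous and $\Theta_x,\Theta_{tx}\in\sB$. As $H$ is a minimum of affine functions of $p$,
\begin{equation}\label{env}
b(s,x,\psi)=H_p,\qquad g(t,s,x,\psi)=H-p\cdot H_p+\int_t^sG(r,s,x,p)\,dr .
\end{equation}
Hence the closed-loop drift of a regular solution lies in $\sB$. By It\^o's formula, $\Theta$ is the cost function of $\Psi$, and the quotient in \eqref{spike} equals
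\[
\frac1\eps\,\E\int_t^{t+\eps}\big[\mathbb H(s,X(s),u)-\mathbb H(s,X(s),\Psi(s,X(s)))\big]ds,
\]
where $\mathbb H(s,x,u)=\Theta_x(t,s,x)\cdot b(s,x,u)+g(t,s,x,u)$. Its limit is nonnegative. So every regular solution gives an equilibrium.

\emph{In all proofs we reverse time.} We put $\tau=T-s$ and $a=T-t$, so that $0\le\tau\le a$, and we keep the names of the functions. We write $V(\tau,x)=\Theta(\tau,\tau,x)$.

Let $|f|_k$ be the supremum of $|\partial_{e_1}\cdots\partial_{e_k}f|$ over $x$ and unit vectors $e_i$, and also over $a\ge\tau$ if $f$ depends on $a$. If $\beta,F,\nabla f(0)\in\sB$, the linear equation
\begin{equation}\label{lin}
f_\tau=\cL f+\beta\cdot\nabla f+F
\end{equation}
has a unique solution with $\nabla f\in\sB$, given by the Feynman--Kac formula. Differentiating and applying the maximum principle gives, for every $\sigma$,
\begin{equation}\label{maxp}
|f(\tau)|_k\le|f(0)|_k+\int_0^\tau\Big(|F|_k+\sum_{i=1}^k\binom ki|\beta|_i|f|_{k-i+1}\Big)d\tau'.
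\end{equation}

Given an $\R^n$-valued $P\in\sB$, put $\beta=H_p(\tau,x,P)$. Define $R(a,\tau,x)$, and then $\widetilde P=\cS P$, by
\begin{equation}\label{sys}
\left\{\begin{aligned}
R_\tau&=\cL R+\beta\cdot\nabla R+G(a,\tau,x,P),&R(a,0,x)&=R^0:=h_a(a,x),\\
\widetilde P_\tau&=\cL\widetilde P+\beta\cdot\nabla\widetilde P+H_x(\tau,x,P)+\nabla R(\tau,\tau,x),\quad&\widetilde P(0,x)&=P^0:=h_x(0,x).
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{Lfix}
Under {\rm(H1)}, the map $\Theta\mapsto V_x$ is a bijection from the regular solutions onto the fixed points of $\cS$ in $\sB$. Moreover $R=\Theta_a$.
\end{lemma}

\begin{proof}
For $P\in\sB$, let $\Theta$ solve the linear equation in the first line of \eqref{HJB} with $\Psi=\psi(\tau,x,P)$. By \eqref{env}, $\Theta_a=R$ and
\[
V_\tau=\cL V+\beta\cdot(V_x-P)+H(\tau,x,P)+R(\tau,\tau,x).
\]
Thus $V_x$ solves the second equation of \eqref{sys} with the additional term $(D_x\beta)^\top(V_x-P)$. If $V_x=P$, then $P=\cS P$. If $P=\cS P$, then $V_x-P$ solves a homogeneous linear system with zero initial value, and it vanishes by \eqref{maxp} and Gronwall's inequality.
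\end{proof}

\section{Solvability in the Gevrey Class 2}

System \eqref{sys} loses one derivative for every two integrations in time. This suggests the following assumption.

\medskip\noindent{\bf(H2)} For every $M$ there is an $A$ such that, for all $k\ge0$ and $|p|\le M$,
\[
|D^k_{(x,p)}(H,G)|+|D_x^k(h_x,h_{tx})|\le A^{k+1}(k!)^2 .
\]

A \emph{Gevrey solution} is a regular solution with $|D^k_x(\Theta_x,\Theta_{tx})|\le A^{k+1}(k!)^2$ for some $A$ and all $k$.

\begin{theorem}\label{Tgev}
Let {\rm(H1)--(H2)} hold. There is an $S<T$, independent of $\sigma$, such that \eqref{HJB} has a Gevrey solution on $[S,T]$. On any interval there is at most one Gevrey solution.
\end{theorem}

\begin{proof}
We work on $0\le\tau\le1/\Lambda$ with the radius $r=r_0e^{-\Lambda\tau}$, where $r_0\le1$ and $\Lambda$ will be chosen below. Put
\[
f_k=\frac{r^k|f|_k}{(k!)^2},\qquad\|f\|_j=\sum_{k\ge0}(k+1)^jf_k,\qquad
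\sN_j(f)=\sup_\tau\|f\|_j+\Lambda\int_0^{1/\Lambda}\|f\|_{j+1}\,d\tau .
\]
For $R$, which may be unbounded, the term $k=0$ is omitted. Constants may depend on $r_0$, but not on $\Lambda$ or $\sigma$.

\step{Step 1. Products and compositions.} Leibniz's rule and a shift of the index give
\begin{equation}\label{prod}
\|ff'\|_j\le\|f\|_j\|f'\|_j,\qquad\|\nabla f\|_j\le K\|f\|_{j+2},
\end{equation}
for any two functions $f,f'$. Suppose that $|D^qF(x,p)|\le A^{q+1}(q!)^2$ for $|p|\le M$, and that $|P|\le M$ and $r+\sum_{k\ge1}P_k\le1/(2A)$. Let $\Phi(x)=(x,P(x))$. If $k_1+\dots+k_q=k$ with all $k_i\ge1$, then $q!\,k_1!\cdots k_q!\le k!$. Therefore Fa\`a di Bruno's formula gives
\[
(F\circ\Phi)_k\le\sum_{q=1}^kA^{q+1}\sum_{k_1+\dots+k_q=k}\Phi_{k_1}\cdots\Phi_{k_q},\qquad k\ge1.
\]
Since $(k+1)^j\le q^j\sum_i(k_i+1)^j$ and $\sum_qq^{j+1}2^{-q}<\infty$, we obtain
\begin{equation}\label{comp}
\|F(\cdot,P)\|_j\le K(1+\|P\|_j),\qquad j\le4 .
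\end{equation}

\step{Step 2. The linear estimate.} Let $f$ solve \eqref{lin}. Put $l=k-i+1$ in \eqref{maxp}. Since $\binom ki\ge l$ for $1\le i\le k$,
\[
\frac{r^k}{(k!)^2}\binom ki|\beta|_i|f|_l=\frac{l^2}r\binom ki^{-1}\beta_if_l\le\frac lr\,\beta_if_l .
\]
Hence, with $S_k=F_k+r^{-1}\sum_{i+l=k+1,\ i,l\ge1}l\beta_if_l$,
\[
f_k(\tau)\le e^{-\Lambda k\tau}f_k(0)+\int_0^\tau e^{-\Lambda k(\tau-\tau')}S_k(\tau')\,d\tau' .
\]
Let $\Sigma_j=\int_0^{1/\Lambda}\sum_k(k+1)^jS_k\,d\tau$. As $\Lambda(k+1)\int_0^{1/\Lambda}e^{-\Lambda k\tau}d\tau\le2$, we get
\begin{equation}\label{sig}
\sN_j(f)\le3\big(\|f(0)\|_j+\Sigma_j\big),\qquad\sum_{k\ge1}f_k(\tau)\le\sum_{k\ge1}f_k(0)+\Sigma_j .
\end{equation}
For $1\le j\le4$,
\begin{equation}\label{sig2}
\Sigma_j\le\int\Big(\|F\|_j+K\|\beta\|_j\|f\|_1+K\|\beta\|_0\|f\|_{j+1}\Big)d\tau
\le\int\|F\|_j\,d\tau+\frac K\Lambda\sN_3(\beta)\sN_j(f).
\end{equation}
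The quantity $S_k$ involves $f_l$ only for $l\le k$. So these inequalities also hold when the sums for $f$ are truncated, and the last term can be absorbed. If $\Lambda\ge K\sN_3(\beta)$ with $K$ large, we conclude that
\begin{equation}\label{ling}
\sN_j(f)\le6\Big(\|f(0)\|_j+\int_0^{1/\Lambda}\|F\|_j\,d\tau\Big),\qquad1\le j\le4 .
\end{equation}

\step{Step 3. Contraction.} Choose a radius $r_1\le1$ at which $\|P^0\|_3$ and $\|R^0\|_4$ are finite, and let $M\ge6\|P^0\|_3+1$ at this radius. Let $A$ be a constant as in Step 1 for $H_p,H_x,G$ and their first $p$-derivatives. Take $r_0\le\min\{r_1,1/(4A)\}$ so small that $\sum_{k\ge1}P^0_k\le1/(8A)$. The convex set
\[
\mathscr K=\Big\{P\in\sB:\ \sN_3(P)\le M,\ \ \sup_\tau\sum_{k\ge1}P_k\le\frac1{4A}\Big\}
\]
is complete for the norm $\sN_1$, by Fatou's lemma.

Let $P\in\mathscr K$ and let $\Lambda$ be large. By \eqref{comp}, the $\sN_3$-norms of $\beta$, $H_x(P)$ and $G(P)$ are at most $K$. So \eqref{ling} gives $\sN_4(R)\le K$. The source $F$ in the equation for $\widetilde P$ then satisfies
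\[
\int\|F\|_3\,d\tau\le K\int(1+\|R\|_5)\,d\tau\le K/\Lambda .
\]
By \eqref{sig}--\eqref{ling}, $\widetilde P\in\mathscr K$.

For $P^1,P^2\in\mathscr K$, denote differences by $\delta$. The functions $\delta R$ and $\delta\widetilde P$ solve \eqref{lin} with drift $\beta^1$, zero initial values, and sources
\[
\delta\beta\cdot\nabla R^2+\delta G\qquad\text{and}\qquad\delta\beta\cdot\nabla\widetilde P^2+\delta H_x+\nabla\delta R(\tau,\tau,\cdot).
\]
By \eqref{prod}, \eqref{comp} and the mean value formula, the first has $\|\cdot\|_2$-norm at most $K\|\delta P\|_2$. The second has $\|\cdot\|_1$-norm at most $K(\|\delta P\|_1+\|\delta R\|_3)$. Thus
\[
\sN_2(\delta R)\le\frac K\Lambda\sN_1(\delta P),\qquad
\sN_1(\delta\widetilde P)\le\frac K\Lambda\big(\sN_1(\delta P)+\sN_2(\delta R)\big).
\]
For large $\Lambda$, the map $\cS$ is a contraction of $\mathscr K$. Lemma \ref{Lfix} gives a regular solution. It is a Gevrey solution because $\Theta_x=P+\int_\tau^aR_x\,da'$.

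\step{Step 4. Uniqueness.} Given two Gevrey solutions, we can choose $r_1$, $M$ and $r_0$ so that both gradients $V_x$ belong to $\mathscr K$ for all large $\Lambda$. Hence the solutions agree for small $\tau$. The argument can be restarted at any time up to which they agree.
\end{proof}

\section{Generic Nonexistence beyond the Gevrey Class 2}

In this section $n=m=1$, $\sigma=0$, $b=u$, and $h(t,x)=h^0(t,x)+\varphi(x)$. The functions $g,h^0$ are fixed and $\varphi$ varies. Smooth scalar dynamics with $b_u\ne0$ reduce locally to this case if the velocity is taken as the control. Indeed, for a Lipschitz strategy, freezing the velocity rather than the control in \eqref{spike} changes the cost by $O(\eps^2)$. We replace (H1) by a local assumption.

\medskip\noindent{\bf(H3)} The function $h^0$ is smooth. The function $g$ is smooth on $\Delta[0,T]\times\mathcal O$, where $\mathcal O\subseteq\R^2$ is open, and $g_{uu}(T,T,x,u)>0$. A number $\nu$ and a function $\kappa$ are given in one of two ways:
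\begin{itemize}
\item $\nu=0$ and $\kappa(x,u)=h^0_{tx}(T,x)+g_{tu}(T,T,x,u)$;
\item $\nu=1$, $h^0_t\equiv0$, $g_t(t,T,x,u)\equiv0$, and $\kappa(x,u)=g_{tsu}(T,T,x,u)$.
\end{itemize}
The function $\kappa$ measures the disagreement between neighbouring decision times.

A \emph{local equilibrium at $x_0$} is a continuous function $\Psi$, defined near $(T,x_0)$ in $[0,T]\times\R$, with the following properties. It is uniformly Lipschitz in $x$, it satisfies $(x,\Psi(t,x))\in\mathcal O$, and \eqref{spike} holds for all $(t,x,u)$ near $(T,x_0,\Psi(T,x_0))$ with $t<T$.

Let $\mathscr X$ be either the Fr\'echet space $C_b^\infty(\R)$, or the Gevrey Banach space with norm
\[
\sup_{j\ge0}A^{-j}(j!)^{-\gamma}\|f^{(j)}\|_\infty,\qquad\text{where }A>0\text{ and }\gamma>2 .
\]
Fix any $\varphi_0\in C^\infty(\R)$. \emph{Generic} means outside a meagre subset of $\varphi_0+\mathscr X$.

\begin{theorem}\label{Tnon}
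Let {\rm(H3)} hold. For generic $\varphi$, there is no point $x_0$ admitting a local equilibrium with $\kappa(x_0,\Psi(T,x_0))\ne0$.
\end{theorem}

\begin{corollary}\label{Cdisc}
In \eqref{disc}, let $\lambda>0$ be smooth with $(\log\lambda)''(0)\ne0$, and let $g^0$ be smooth on $[0,T]\times\mathcal O$ with $g^0_{uu}>0$. For generic $\varphi$, there is no local equilibrium at any point.
\end{corollary}

\begin{proof}
Dividing $J$ by $\lambda(T-t)$ does not change the equilibria. It gives (H3) with $\nu=1$, $h^0=0$ and $\kappa=-(\log\lambda)''(0)\,g^0_u(T,x,u)$. The first-order condition \eqref{foc} below, whose proof does not involve $\kappa$, gives $g^0_u(T,x,\Psi(T,x))=-\varphi'(x)$. A generic $\varphi$ is not constant on any interval, and a local equilibrium at $x_0$ is also one at all nearby points. Now apply Theorem \ref{Tnon}.
\end{proof}

The corollary covers hyperbolic discounting and every nontrivial finite mixture of exponentials. It includes the Ramsey model $g^0=-\mathcal U(f(x)-u)$, with smooth production $f$ and smooth utility $\mathcal U$ such that $\mathcal U''<0$. For $g^0=u^2/2$, and for \eqref{model}, Theorem \ref{Tgev} applies whenever $\varphi'$ is uniformly of Gevrey class $2$. So the threshold is exactly $2$.

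\subsection{A parabolic inequality for two equilibria}

In reversed time, put $v=-\Psi$ and $\ell(a,\tau,x,v)=g(T-a,T-\tau,x,-v)$. If $\dot X=v(r,X)$ on $[0,\tau]$ and $X(\tau)=x$, the cost function is
\begin{equation}\label{theta}
\Theta(a,\tau,x)=h^0(a,X(0))+\varphi(X(0))+\int_0^\tau\ell(a,r,X,\dot X)\,dr .
\end{equation}

Fix $x_0,v_0$ with $\kappa(x_0,-v_0)\ne0$, and an integer $L$. Let $0<\rho\le\eps_0\le1$, where $\eps_0=\eps_0(x_0,v_0,L)$ will be chosen small. Let $\mathscr E$ be the set of pairs $(\varphi,v)$ with the following properties.
\begin{itemize}
\item The function $\varphi$ is smooth and $|\varphi(x_0)|\le L$.
\item On the box $0\le\tau\le\rho$, $|x-x_0|\le4(|v_0|+2)\rho$, the function $v$ is continuous and $L$-Lipschitz in $x$, and $|v-v_0|\le\eps_0$.
\item At each point with $\tau>0$ of the box $\mathcal B$ of half that width, \eqref{spike} holds for all velocities near $v(\tau,x)$.
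\end{itemize}
Trajectories run from $\mathcal B$ to $\tau=0$ inside the larger box. Those with $|X(0)-x_0|\le\rho$ stay in $\mathcal B$ up to $\tau=\rho$. In this subsection, $K$ and $O(\cdot)$ depend only on $g,h^0,x_0,v_0,L$.

By \eqref{theta}, $V$ is Lipschitz on $\mathcal B$, and $R=\Theta_a$ and $\Theta_{aa}$ are $K$-Lipschitz. At a point where $V$ is differentiable, the quotient in \eqref{spike} for the velocity $q=-u$ tends to
\[
\ell(\tau,\tau,x,q)+R(\tau,\tau,x)-V_\tau-qV_x .
\]
This is nonnegative for $q$ near $v$. It vanishes at $q=v$, as one sees by differentiating \eqref{theta} along a trajectory. Let $\mathcal H(\tau,x,\cdot)$ be the local Legendre transform of $\ell(\tau,\tau,x,\cdot)$. Then
\begin{equation}\label{foc}
V_x=\ell_v(\tau,\tau,x,v),\qquad v=\mathcal H_p(\tau,x,V_x),\qquad V_\tau+\mathcal H(\tau,x,V_x)=R(\tau,\tau,x)
\end{equation}
almost everywhere. By continuity of $v$ and $R$, it follows that $V\in C^1$ and that \eqref{foc} holds everywhere. Both $V_x$ and $V_\tau$ are $K$-Lipschitz in $x$. Since $\partial_\tau V_x=\partial_xV_\tau$, the functions $V_x$ and $v$ are $K$-Lipschitz in $(\tau,x)$.

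Take two pairs $(\varphi^i,v^i)\in\mathscr E$ and set
\[
w=V^1-V^2,\qquad\bar v=\int_0^1\mathcal H_p\big(\tau,x,\vartheta V^1_x+(1-\vartheta)V^2_x\big)\,d\vartheta .
\]
The field $\bar v$ is $K$-Lipschitz and lies between $v^1$ and $v^2$. Let $\bar X(\tau,y)$ be its flow, with $\bar X(0,y)=y$. Then $\bar X_y=1+O(\eps_0)$, and we take $\eps_0$ so small that $\frac12\le\bar X_y\le2$. We call $(\tau,y)$ the \emph{pair coordinates}. From now on $w$ is regarded as a function of $(\tau,y)\in D_0=[0,\rho]\times[x_0-\rho,x_0+\rho]$. Write $\|\cdot\|_D$ for the norm of $L^2(D)$, and
\[
E(f;D)=\|f\|_D+\|\tau^{-\nu/2}f_{\tau\tau}\|_D+\|\tau^{\nu/2}f_y\|_D .
\]

\begin{lemma}\label{Lpar}
If $\eps_0$ is small enough, then $E(w;D_0)\le K$ and the following holds. Let $\chi=\chi_1(\tau)\chi_2(y)$ be smooth, with $\chi_1,\chi_2\ge0$. Suppose that $\chi_1$ is nonincreasing and equals $1$ on $[0,\rho/2]$, and that $\chi$ vanishes near $\tau=\rho$ and near $|y-x_0|=\rho$. Then, with a constant $K_\rho$ that depends also on $\rho$,
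\begin{equation}\label{cacc}
E(\chi w;D_0)\le K_\rho\big(\|\tau^{\nu/2}\chi_yw\|_{D_0}+\|\chi_{\tau\tau}w\|_{D_0}+\|\chi_\tau w_\tau\|_{D_0}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w^{(j)}(a,\tau,y)=\partial_a^j(\Theta^1-\Theta^2)(a,\tau,\bar X(\tau,y))$ for $j=1,2$. These functions are Lipschitz. They vanish at $\tau=0$, because $\varphi^i$ does not depend on $a$. By \eqref{foc} and the choice of $\bar v$,
\begin{equation}\label{wt}
w_\tau(\tau,y)=w^{(1)}(\tau,\tau,y)=w^{(1)}(\rho,\tau,y)-\int_\tau^\rho w^{(2)}(a,\tau,y)\,da .
\end{equation}
In particular $w_\tau$ is Lipschitz and $w_\tau(0,y)=0$.

By \eqref{theta}, $(\partial_\tau+v^i\partial_x)\partial_a^j\Theta^i=\partial_a^j\ell(a,\tau,x,v^i)$ almost everywhere. Write $\bar v=(1-\theta)v^1+\theta v^2$ with $\theta=\theta(\tau,x)\in[0,1]$. Subtracting the two equations gives $\partial_\tau w^{(j)}=c_j\,(v^1-v^2)$, where
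\[
c_j=\int_0^1\partial_a^j\ell_v\big(a,\tau,x,\vartheta v^1+(1-\vartheta)v^2\big)d\vartheta-\theta\,\partial_a^j\Theta^1_x-(1-\theta)\,\partial_a^j\Theta^2_x .
\]
We claim that, with $\kappa_0=(-1)^\nu\kappa(x_0,-v_0)$,
\[
c_1=\tau^\nu\big(\kappa_0+O(\eps_0)\big),\qquad c_2=O(\tau^\nu).
\]
If $\nu=0$, this follows from $\Theta^i_{ax}=h^0_{ax}(0,x_0)+O(\eps_0)$ and $\Theta^i_{aax}=O(1)$, which are consequences of \eqref{theta}. If $\nu=1$, then $h^0_a=0$ and $\partial_a^j\ell$ vanishes at $\tau=0$. Hence $\partial_a^j\ell_v$ and $\partial_a^j\ell_x$ are $O(\tau)$, so $\partial_a^j\Theta^i_x=O(\tau^2)$. Also $\ell_{av}=\tau(\kappa_0+O(\eps_0))$. This proves the claim.

By \eqref{foc}, $v^1-v^2=(1/\ell^0_{vv}+O(\eps_0))w_y$, where $\ell^0_{vv}=\ell_{vv}(0,0,x_0,v_0)$. Put $\mu=\kappa_0/\ell^0_{vv}\ne0$. Differentiating \eqref{wt} in $\tau$, we find that almost everywhere
\begin{equation}\label{par}
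|w_{\tau\tau}-\mu\tau^\nu w_y|\le K\eps_0\,\tau^\nu|w_y|+K\int_0^\tau r^\nu|w_y(r,y)|\,dr .
\end{equation}
Since $|w|+|w_y|\le K$, this gives $|w_{\tau\tau}|\le K\tau^\nu$ and $E(w;D_0)\le K$.

Let $f=\chi w$. Both $f$ and $f_\tau$ are Lipschitz, and $f_\tau(0,\cdot)=0$. Therefore $\iint f_{\tau\tau}f_y=-\iint f_\tau f_{\tau y}=0$, and
\begin{equation}\label{id}
\|\tau^{-\nu/2}(f_{\tau\tau}-\mu\tau^\nu f_y)\|_{D_0}^2=\|\tau^{-\nu/2}f_{\tau\tau}\|_{D_0}^2+\mu^2\|\tau^{\nu/2}f_y\|_{D_0}^2 .
\end{equation}
As $\chi_1$ is nonincreasing,
\[
\Big\|\tau^{-\nu/2}\chi\int_0^\tau r^\nu|w_y|\,dr\Big\|_{D_0}\le\rho\,\|\tau^{\nu/2}\chi w_y\|_{D_0} .
\]
Moreover $\chi w_y=f_y-\chi_yw$. By \eqref{par}, the norm on the left of \eqref{id} is thus at most $K\eps_0\|\tau^{\nu/2}f_y\|_{D_0}$ plus the right side of \eqref{cacc}. We fix $\eps_0$ so that the first term is absorbed. Finally $\|f\|_{D_0}\le\|f_{\tau\tau}\|_{D_0}$, because $f$ vanishes near $\tau=\rho$.
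\end{proof}

\subsection{Counting the terminal costs}

Constants may now depend on $\rho$. Let $I=[x_0-\rho/2,x_0+\rho/2]$.

\begin{proposition}\label{Pent}
For every large integer $N$, the set $\{\varphi:(\varphi,v)\in\mathscr E\text{ for some }v\}$ can be covered by $\exp(KN^3\log N)$ sets of diameter at most $KN^22^{-N}$ in $L^2(I)$.
\end{proposition}

\begin{proof}
Put $\delta=\rho/(10N)$ and
\[
D_j=[0,\rho-j\delta]\times\{|y-x_0|\le\rho-j\delta\},\qquad0\le j\le5N .
\]
Let $\eta=\delta/M$, where the integer $M$ will be chosen independently of $N$.

\step{Step 1. Sample points.} The fields $v$ are $K$-Lipschitz. Round their values on a grid of mesh $c\delta$ to multiples of $c\delta$. This splits $\mathscr E$ into at most $\exp(KN^2\log N)$ classes, within which the fields differ by $O(c\delta)$. It suffices to cover one class.

Choose a member of the class, and call the coordinates given by its flow the \emph{reference coordinates}. For any two members of the class, $\bar v$ lies between $v^1$ and $v^2$. So, if $c$ is small, the pair coordinates and the reference coordinates of any point of $\mathcal B$ differ by at most $\delta/2$.

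For $0\le i<N$, let $\mathcal Z_i$ be the set of points $(\tau,x)\in\{\eta,2\eta,\dots\}\times\frac12\eta^2\mathbb Z$ whose reference coordinates lie in $D_{5i+1}\setminus D_{5i+4}$. This frame has width $3\delta$, so $\#\mathcal Z_i\le KM^3N^2$. The sets $\mathcal Z_i$ depend only on the class. For two members of the class put
\[
d_i=\max_{\mathcal Z_i}|V^1-V^2|,\qquad E_i=E(w;D_{5i}).
\]
In pair coordinates, $\mathcal Z_i$ is contained in $D_{5i}$. It contains every grid point in the closure $F_i$ of $D_{5i+2}\setminus D_{5i+3}$.

\step{Step 2. Sampling on a cell.} A \emph{cell} $\cC$ is a rectangle of length $\eta$ in $\tau$ and of length between $\eta^2$ and $2\eta^2$ in $y$. Let $z$ and $z'$ lie one on each of its two sides $\tau=\text{const}$. With $[f]_\cC=\|f_{\tau\tau}\|_\cC+\|f_y\|_\cC$, we have
\begin{align}
|\cC|^{1/2}\sup_\cC|f|&\le K\|f\|_\cC+K\eta^2[f]_\cC,\label{emb}\\
\|f\|_\cC+\eta\|f_\tau\|_\cC&\le K\eta^2[f]_\cC+K|\cC|^{1/2}\big(|f(z)|+|f(z')|\big).\label{samp}
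\end{align}
By scaling, it is enough to check this on the unit square. There \eqref{emb} is the embedding $W_2^{2,1}\subset L^\infty$ in one space dimension \cite[Lemma II.3.3]{LSU}, with $y$ in the role of time. For \eqref{samp}, let $\alpha(\tau)$ be the affine interpolant of the $y$-average of $f$. Poincar\'e's inequality gives $\|f-\alpha\|_\cC\le K[f]_\cC$. Interpolation and \eqref{emb} give the same bound for $\|(f-\alpha)_\tau\|_\cC$ and for $\sup|f-\alpha|$. The two end values of $\alpha$ are then bounded by $|f(z)|+|f(z')|+K[f]_\cC$.

\step{Step 3. Two inequalities.} We claim that, for a suitable $M$,
\begin{equation}\label{rec}
E_{i+1}\le\tfrac14E_i+KN^2d_i,\qquad d_i\le KN^2E_i .
\end{equation}
Apply Lemma \ref{Lpar} with $\chi=1$ on $D_{5i+3}$ and $\chi=0$ outside $D_{5i+2}$. With $F_i'=F_i\cap\{\tau\ge\rho/2\}$, we get
\begin{equation}\label{frame}
E_{i+1}\le K\big(\delta^{-1}\|\tau^{\nu/2}w\|_{F_i}+\delta^{-2}\|w\|_{F_i'}+\delta^{-1}\|w_\tau\|_{F_i'}\big).
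\end{equation}
Tile $F_i$ by cells whose sides $\tau=\text{const}$ lie at multiples of $\eta$. On a cell in $\{\tau\ge\eta\}$, the weight $\tau^\nu$ varies by a factor of at most $2$. Each of the two sides contains a point of $\mathcal Z_i$, since $\bar X_y\ge\frac12$. So \eqref{samp} applies, with $|w(z)|,|w(z')|\le d_i$.

For a cell $\cC$ touching $\tau=0$, let $\cC'$ be the next cell in the $\tau$-direction. Taylor's formula in $\tau$ gives $\|w\|_\cC\le K\|w\|_{\cC'}+K\eta^2\|w_{\tau\tau}\|_{\cC\cup\cC'}$. Hence
\[
\|\tau^{\nu/2}w\|_\cC\le K\|\tau^{\nu/2}w\|_{\cC'}+K\eta^2\|w_{\tau\tau}\|_{\cC\cup\cC'} .
\]
Squaring and summing over the cells, we obtain
\[
\|\tau^{\nu/2}w\|_{F_i}+\|w\|_{F_i'}+\eta\|w_\tau\|_{F_i'}\le K(\eta^2E_i+d_i).
\]
Thus \eqref{frame} gives $E_{i+1}\le KE_i/M+Kd_i/(\delta\eta)$, with $K$ independent of $M$. Choosing $M\ge4K$ proves the first inequality in \eqref{rec}.

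Each point of $\mathcal Z_i$ lies in a cell contained in $D_{5i}\cap\{\tau\ge\eta\}$. So \eqref{emb} gives $d_i\le K\eta^{-3/2}E_i$, which proves the second.

\step{Step 4. Coding.} To a member of the class assign, at level $i=0,\dots,N-1$, the integers $\lfloor2^iV(z)\rfloor$, $z\in\mathcal Z_i$. Suppose two members have the same integers at all levels $l<i$. Then $d_l\le2^{-l}$ for these $l$. From $E_0\le K$ and \eqref{rec} we get $E_i\le KN^22^{-i}$ and, if $i<N$, also $d_i\le KN^42^{-i}$.

Therefore, once the earlier levels are given, level $i$ can take at most $(KN^4)^{KN^2}$ values. The number of complete codes is at most $\exp(KN^3\log N)$. For two members with the same code, $w(0,\cdot)=\varphi^1-\varphi^2$, and the trace inequality in $\tau$ gives
\[
\|\varphi^1-\varphi^2\|_{L^2(I)}\le KE_N\le KN^22^{-N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnon}]
Suppose $\varphi$ admits a local equilibrium with $\kappa\ne0$. We may take $x_0$ rational. For fixed $x_0$ and $L$, countably many of the intervals $|v-v_0|<\eps_0(x_0,v_0,L)$ cover the set $\{v:\kappa(x_0,-v)\ne0\}$. We may also take $\rho$ rational. So all such $\varphi$ come from countably many sets $\mathscr E$. It suffices to show that the set in Proposition \ref{Pent} is nowhere dense in $\varphi_0+\mathscr X$. Its closure satisfies the same covering bound.

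Choose $q\in(2,\gamma)$, or $q=3$ if $\mathscr X=C_b^\infty$. Consider the functions
\[
\zeta(x)=e^{-N/4}\sum_{1\le k\le N^q}c_k\cos\frac{2\pi k(x-x_0)}\rho,\qquad c_k\in[0,1]\cap e^{-N/4}\mathbb Z .
\]
We have $\|\zeta^{(j)}\|_\infty\le e^{-N/4}N^q(KN^q)^j$ and $\sup_j(KN^q)^j(j!)^{-\gamma}\le\exp(K'N^{q/\gamma})$. So these functions tend to zero in $\mathscr X$, uniformly in the coefficients, as $N\to\infty$. Their mutual distances in $L^2(I)$ are at least $\sqrt{\rho/2}\,e^{-N/2}$, which exceeds $KN^22^{-N}$ for large $N$. Their number is at least $\exp(N\lfloor N^q\rfloor/4)$, which exceeds $\exp(KN^3\log N)$. If the closure had an interior point $\varphi$, it would contain all the functions $\varphi+\zeta$ for large $N$. This contradicts the covering bound.
\end{proof}

\subsection{Irregular strategies}

For the cost \eqref{model}, with $U=\R$, (H3) holds with $\nu=0$ and $\kappa=-1$. Here no regularity of the strategy has to be assumed.

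\begin{theorem}\label{Tmodel}
For generic $\varphi$ and every $S<T$, problem \eqref{model} has no equilibrium on $[S,T]$ whose cost function is continuous on $\Delta[S,T]\times\R$. In particular, it has no continuous equilibrium.
\end{theorem}

\begin{proof}
The last assertion follows because solutions of an ordinary differential equation with continuous right side depend continuously on the initial pair when they are unique. Now let $\varphi$ be smooth, and consider an equilibrium with continuous $\Theta$. We show that near some terminal point its trajectories are those of a smooth field. That field is then a local equilibrium, and Theorem \ref{Tnon} completes the proof.

\step{Step 1. The trajectories are convex.} Fix $0<\rho<T-S$. Here $\Theta=V+(a-\tau)R$, where $R(\tau,x)=X(0)$ is the \emph{label} of the trajectory through $(\tau,x)$. So $V$ and $R$ are continuous for $\tau\le\rho$. Two trajectories that meet coincide down to $\tau=0$, so $R$ is nondecreasing in $x$.

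Along a straight line $\Gamma$, inequality \eqref{spike} bounds the upper left Dini derivative of $V(r,\Gamma(r))$ by $\frac12\dot\Gamma^2+R$. Hence, for $r_0<r_1$,
\begin{equation}\label{dpp}
V(r_1,\Gamma(r_1))-V(r_0,\Gamma(r_0))\le\int_{r_0}^{r_1}\Big(\frac12\dot\Gamma^2+R(r,\Gamma(r))\Big)dr .
\end{equation}
Along a trajectory, \eqref{dpp} holds with equality. If a trajectory lay strictly above one of its chords, the right side would be strictly smaller for the chord, by Jensen's inequality and the monotonicity of $R$. So every trajectory is convex.

Let $X$ have label $y$. Apply \eqref{dpp} to the segment from $(0,y+\eps q)$ to $(\eps,X(\eps))$ and compare with $X$. This gives
\[
q\,\frac{X(\eps)-y}\eps\le q\varphi'(y)+\frac{q^2}2+o(1)\qquad\text{for each }q\in\R .
\]
Therefore $\dot X(0)=\varphi'(y)$.

The range of $R(\rho,\cdot)$ is an interval. It is not a single point, since $X(\rho)\ge y+\rho\varphi'(y)$ and $X(\rho)$ is arbitrary. For each interior $y$ choose a trajectory $X^y$ on $[0,\rho]$ with label $y$. Then $X^y$ increases with $y$. Call $y$ \emph{good} if $y'\mapsto X^{y'}(r)$ is continuous at $y$ for every $r\in[0,\rho]\cap\rho\mathbb Q$. All but countably many labels are good. If $y$ is good, convexity implies that $X^{y'}\to X^y$ uniformly as $y'\downarrow y$.

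If all good trajectories are affine, then monotonicity gives $X^y(r)=y+r\varphi'(y)$ for all interior $y$. These lines form a smooth foliation near a terminal point, and we are done. So assume that $X^{y_0}$ is not affine for some good $y_0$.

\step{Step 2. A heat equation.} There are a number $p_1$ and an open interval $I\ni y_0$ such that
\begin{equation}\label{p1}
\varphi'(y)<p_1,\qquad y'+p_1\rho<X^y(\rho),\qquad y,y'\in I .
\end{equation}
On $\mathcal D=\{(p,y):y\in I,\ \varphi'(y)<p<p_1\}$ define
\[
\Phi(p,y)=\frac12\int_0^\rho(p-\dot X^y)_+^2\,dr,\qquad\widehat\Phi(p,y)=\Phi(p,y)+\varphi(y)-py .
\]
Let $\tau(p,y)$ minimize $r\mapsto X^y(r)-pr$. For fixed $y$, the minimizer is unique except for countably many $p$. Moreover $\Phi_p$ is Lipschitz in $p$, and
\begin{equation}\label{leg}
\Phi_p=y+p\tau-X^y(\tau),\qquad\Phi_{pp}=\tau\quad\text{for a.e. }p .
\end{equation}

Fix $y<y'$ and $p$ with $\{p\}\times[y,y']\subset\mathcal D$. Put $F(r,x)=V(r,x)-px+\frac12p^2r$. The function
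\[
f(r)=F(r,X^y(r))-yr=\varphi(y)-py+\frac12\int_0^r(\dot X^y-p)^2\,dr'
\]
is nondecreasing and equals $\widehat\Phi(p,y)$ at $r=\tau(p,y)$. Let $\Gamma$ be the supporting line of $X^{y'}$ with slope $p$. On $\Gamma$ we have $R\le y'$. So, by \eqref{dpp}, the function $\tilde f(r)=F(r,\Gamma(r))-y'r$ is nonincreasing. It equals $\widehat\Phi(p,y')$ at $r=\tau(p,y')$.

The set $\{\Gamma\ge X^y\}$ is an interval $[r_-,r_+]$ containing both $\tau(p,y)$ and $\tau(p,y')$. By \eqref{p1}, $r_+<\rho$. At an endpoint where $\Gamma=X^y$ we have $\tilde f=f-(y'-y)r$. Evaluating at $r_+$ and at $r_-$ gives
\begin{equation}\label{dq}
-(y'-y)\,r_+\le\widehat\Phi(p,y')-\widehat\Phi(p,y)\le-(y'-y)\,r_- .
\end{equation}
The upper bound also holds if $r_-=0$ and $\Gamma(0)>y$. In that case $\Gamma(0)\le y'$, and $\tilde f(0)\le f(0)$ because $\varphi'<p$ on $[y,y']$.

By \eqref{dq}, $\widehat\Phi$ is locally Lipschitz in $\mathcal D$. If $y$ is good and the minimizer is unique, then $r_\pm\to\tau(p,y)$ as $y'\downarrow y$. Thus $\widehat\Phi_y=-\tau$ almost everywhere, and
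\begin{equation}\label{heat}
\Phi_y+\Phi_{pp}=p-\varphi'(y)\quad\text{in the sense of distributions in }\mathcal D .
\end{equation}

\step{Step 3. Regularity.} We have $0\le\Phi\le\frac\rho2(p-\varphi'(y))^2$. So $\Phi$ vanishes continuously on the smooth lateral boundary $p=\varphi'(y)$. Interior and boundary regularity for the heat equation with smooth data \cite[Chapter IV]{LSU} show that $\Phi$ is smooth up to this curve.

On the curve $\Phi=\Phi_p=0$. Tangential differentiation and \eqref{heat} give, in turn, $\Phi_y=0$, $\Phi_{pp}=0$, $\Phi_{py}=0$ and $\Phi_{ppp}=1$. Hence the map
\[
(p,y)\mapsto(\tau,x)=(\Phi_{pp},\ y+p\Phi_{pp}-\Phi_p)
\]
sends $(\varphi'(y),y)$ to $(0,y)$, and it is a local diffeomorphism onto a neighbourhood of $(0,y_0)$ in $\{\tau\ge0\}$. By \eqref{leg}, it sends the lines $y=\text{const}$ to the trajectories. They therefore form a smooth foliation.
\end{proof}

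\section{Well-posedness and Representation by BSVIEs}

We return to arbitrary dimension and noise. Let $U=\R^m$ and $b=b_0(s,x)+Bu$, with $b_0\in\sB$ and $B\in\R^{n\times m}$.

We call \eqref{HJB} \emph{locally well-posed for smooth costs} if, for every $(g,h)$ satisfying (H1), there are $S<T$, $k\in\mathbb N$ and $c>0$ with the following property. Whenever $(g,\tilde h)$ satisfies (H1) and the $x$-derivatives of $\tilde h-h$ and $\tilde h_t-h_t$ of orders $1,\dots,k$ are bounded by $c$, the equation with data $(g,\tilde h)$ has exactly one regular solution on each interval $[S',T]\subseteq[S,T]$. This is a weak requirement: it allows any finite loss of derivatives and asks for no continuous dependence.

\begin{theorem}\label{Trange}
Equation \eqref{HJB} is locally well-posed for smooth costs if and only if $\Ran B\subseteq\Ran\sigma$. In that case write $B=\sigma C$, and let $dX=b_0(s,X)ds+\sigma\,dW$. Then
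\[
Y(t)=\Theta(t,t,X(t)),\qquad Z(t,s)=\Theta_x(t,s,X(s))^\top\sigma
\]
is an adapted solution on $[S,T]$ of the BSVIE
\begin{equation}\label{bsvie}
\left\{\begin{aligned}
Y(t)&=h(t,X(T))+\int_t^T\big[g(t,s,X(s),\bar u(s))+Z(t,s)C\bar u(s)\big]ds-\int_t^TZ(t,s)\,dW(s),\\
\bar u(s)&=\operatorname*{argmin}_u\big\{Z(s,s)Cu+g(s,s,X(s),u)\big\}.
\end{aligned}\right.
\end{equation}
\end{theorem}

The range condition says exactly that the controlled term $\Theta_x\cdot Bu$ depends on $\Theta_x$ only through $\Theta_x^\top\sigma$, as in \eqref{rep}. Its necessity rests on explicit solutions, obtained by reversing the transformation of Section 4.3.

\begin{lemma}\label{Lblow}
For large $\omega$ there is a smooth solution of
\begin{equation}\label{vr}
v_\tau+vv_\xi=R_\xi,\qquad R_\tau+vR_\xi=0
\end{equation}
on $[0,\tau_\omega)\times\R$, with $v$ and $R-\xi$ periodic in $\xi$, such that $R_\xi$ is unbounded. As $\omega\to\infty$, we have $0<\tau_\omega\to0$, and $v(0,\xi)$ and $R(0,\xi)-\xi$ tend to zero uniformly with all their derivatives.
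\end{lemma}

\begin{proof}
The function
\[
\Xi(p,y)=\frac{p^2}2-y+\frac1{2\omega^2}\,e^{\omega p-\sqrt\omega}\cos(\omega p-2\omega^2y)
\]
satisfies
\[
\mathcal J:=\Xi_{pp}=-\Xi_y=1-e^{\omega p-\sqrt\omega}\sin(\omega p-2\omega^2y).
\]
Let $p^+(y)$ be the smallest zero of $\mathcal J(\cdot,y)$, and let $\tau^+(y)=\Xi_p(p^+(y),y)$. Then $\min p^+=\omega^{-1/2}$, and $|\Xi_p-p|\le1/\omega$ for $p\le\omega^{-1/2}$. Put
\[
\tau=\Xi_p,\qquad\xi=p\,\Xi_p-\Xi,\qquad\text{so that}\quad d\xi=p\,d\tau+\mathcal J\,dy .
\]
The map $(p,y)\mapsto(\tau,y)$ is a diffeomorphism of the open set $\{p<p^+(y)\}$ onto $\{\tau<\tau^+(y)\}$. So $\tau^+$ is lower semicontinuous. Being periodic, it attains a minimum $\tau_\omega$, and $|\tau_\omega-\omega^{-1/2}|\le1/\omega$.

For fixed $\tau<\tau_\omega$, the map $y\mapsto\xi$ has derivative $\mathcal J>0$, and $\xi-y$ is periodic. Hence $v=p$ and $R=y$ are smooth functions of $(\tau,\xi)$. Along $y=\text{const}$ we have $\dot\xi=v$, $\dot R=0$ and $\dot v=1/\mathcal J=R_\xi$. This is \eqref{vr}. At a minimum point of $\tau^+$, $\mathcal J\to0$ as $\tau\uparrow\tau_\omega$, so $R_\xi$ is unbounded.

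Finally, $\tau=0$ forces $|p|\le1/\omega$. In that strip, each derivative of the last term of $\Xi$ is bounded by a power of $\omega$ times $Ke^{-\sqrt\omega}$. The assertion on the initial values follows by implicit differentiation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trange}]
\textit{Step 1. Necessity.} If the range condition fails, there is an $e\in\R^n$ with $\sigma^\top e=0$ and $|B^\top e|=1$. Put $\xi=e\cdot x$ and
\[
g=\tfrac12\big|u+(e\cdot b_0)B^\top e\big|^2,\qquad h=(T-t)\xi .
\]
Then (H1) holds with $G=0$ and $H=p\cdot\tilde b-\frac12|B^\top p|^2$, where $\tilde b=b_0-(e\cdot b_0)BB^\top e$ satisfies $e\cdot\tilde b=0$. For $P=v(\tau,\xi)e$ and $R=R(\tau,\xi)$, the fixed point equations \eqref{sys} reduce to \eqref{vr}. So Lemmas \ref{Lblow} and \ref{Lfix} give regular solutions, on all horizons shorter than $\tau_\omega$, for the terminal costs
\[
h^\omega(t,x)=\int_0^\xi v(0,\xi')\,d\xi'+(T-t)R(0,\xi).
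\]
Suppose the equation is locally well-posed. For large $\omega$, the cost $h^\omega$ lies in the prescribed neighbourhood of $h$, and $\tau_\omega<T-S$. By uniqueness, the regular solution on $[S,T]$ extends the ones just constructed. Then $\Theta_{tx}$ is unbounded, which is a contradiction.

\step{Step 2. Existence.} Now let $B=\sigma C$. Then $\psi$, $H-p\cdot b_0$, $H_p$ and $G$ depend on $p$ only through $\sigma^\top p$.

Replace $\cL$ by $\cL+\eps\Delta_x$. The Gaussian semigroup then maps $L^\infty$ into $W^{1,\infty}$ with norm $O((\eps\tau)^{-1/2})$. The usual contraction argument for Duhamel's formula, as in \cite{Y12,WY}, gives a regular solution on a maximal interval. It continues as long as $\Upsilon=(P,Q):=(V_x,R_x)$ is bounded. We estimate $\Upsilon$ independently of $\eps$.

Let $\mathcal P=\partial_\tau-\cL-\eps\Delta_x-\beta\cdot\nabla$. In this step subscripts $i$ denote components. Since $\partial_iP=\nabla P_i$,
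\[
\mathcal PP=H_x+Q(\tau,\tau,x),\qquad
\mathcal PQ_i=H_{px_i}\cdot Q+G_{x_i}+(H_{pp}Q+G_p)\cdot\nabla P_i .
\]
The vector $H_{pp}Q+G_p$ is the $p$-gradient of a function of $\sigma^\top p$. So it equals $\sigma\,c(a,\tau,x,\Upsilon)$, with $c$ smooth in $(x,\Upsilon)$.

Differentiate these equations $|\alpha|\le k$ times in $x$, where $k\ge1$, and use
\begin{equation}\label{bern}
\mathcal P|f|^2\le2f\cdot\mathcal Pf-|\sigma^\top\nabla f|^2 .
\end{equation}
In $\mathcal P\partial^\alpha\Upsilon$, the only term that can have order $k+1$ is $c\cdot\sigma^\top\nabla\partial^\alpha P_i$. By Young's inequality it is absorbed by the last term of \eqref{bern}. Apart from $\partial^\alpha Q(\tau,\tau,x)$, the other terms are products of derivatives of $\Upsilon$ of orders between $1$ and $k$, of total order at most $k+1$, with coefficients bounded in terms of $\sup|\Upsilon|$. If $k\ge2$, at most one factor has order $k$.

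Let $m_k(\tau)=\sup_{a,x}\sum_{|\alpha|\le k}|\partial^\alpha\Upsilon|^2$. The maximum principle gives increasing functions $K_k$, independent of $\eps$ and $h$, such that
\[
m_1(\tau)\le m_1(0)+\int_0^\tau K_1(m_1)\,d\tau',\qquad
m_k(\tau)\le m_k(0)+\int_0^\tau K_k(m_{k-1})(1+m_k)\,d\tau'\quad(k\ge2).
\]
So all $m_k$ are bounded, uniformly in $\eps$, on an interval that depends on $h$ only through a bound for $m_1(0)$. The equation then bounds $P_\tau$ in $\sB$. Along a sequence $\eps\to0$, $P$ converges locally uniformly with all its $x$-derivatives. By the Feynman--Kac formula we can pass to the limit in \eqref{sys}. The limit is a fixed point of $\cS$, and Lemma \ref{Lfix} gives a regular solution.

\step{Step 3. Uniqueness and representation.} The differences $\delta V,\delta R$ of two regular solutions are bounded and vanish at $\tau=0$. Let $\mathcal P_0=\partial_\tau-\cL-b_0\cdot\nabla$. The range condition gives
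\[
|\mathcal P_0\delta V|\le K|\sigma^\top\nabla\delta V|+|\delta R(\tau,\tau,x)|,\qquad
|\mathcal P_0\delta R|\le K\big(|\sigma^\top\nabla\delta V|+|\sigma^\top\nabla\delta R|\big).
\]
Inequality \eqref{bern} also holds for $\mathcal P_0$. Hence $z=|\delta V|^2+|\delta R|^2$ satisfies $\mathcal P_0z\le K\sup_{a,x}z$, and so $z=0$. Finally, It\^o's formula for $s\mapsto\Theta(t,s,X(s))$, together with $\Theta_x\cdot Bu=Z(t,s)Cu$, gives \eqref{bsvie}.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{Trange} gives one answer to the question raised at the end of \cite{WY}. For additive noise and a constant control matrix, the equilibrium HJB equation is locally well-posed precisely when it has the structure of the representation PDE of a BSVIE. Without that structure, local solvability still holds in the Gevrey class $2$, and this index cannot be increased. The restriction to short horizons in Theorem \ref{Tgev} is also needed, since the data in Lemma \ref{Lblow} are analytic.

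It was asked in \cite{HWY} whether viscosity solutions can characterize equilibria when the noise is degenerate. Theorem \ref{Tmodel} limits any such theory. Whatever notion of continuous generalized solution $\Theta$ of \eqref{HJB} is adopted, for problem \eqref{model} with generic smooth $\varphi$ it cannot be the cost function of an equilibrium.

Some questions remain. We do not exclude equilibria with a discontinuous cost function, or with randomized or history-dependent strategies. Generic nonexistence is proved for scalar deterministic problems; in higher dimension we prove only the failure of local well-posedness. State-dependent diffusion matrices, and costs that depend on the initial state, are not treated.

\begin{thebibliography}{99}\small

\bibitem{BKM} T.~Bj\"ork, M.~Khapko and A.~Murgoci, \emph{On time-inconsistent stochastic control in continuous time}, Finance Stoch., 21 (2017), 331--360.

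\bibitem{CW} D.~Cao and I.~Werning, \emph{Dynamic savings choices with disagreements}, NBER Working Paper 22007, 2016.

\bibitem{CE} S.~Chatterjee and B.~Eyigungor, \emph{Continuous Markov equilibria with quasi-geometric discounting}, J. Econom. Theory, 163 (2016), 467--494.

\bibitem{DG} H.~Dietert and D.~G\'erard-Varet, \emph{Well-posedness of the Prandtl equations without any structural assumption}, Ann. PDE, 5 (2019), Paper 8.

\bibitem{EMZ} M.~Efendiev, A.~Miranville and S.~Zelik, \emph{Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R. Acad. Sci. Paris S\'er. I, 330 (2000), 713--718.

\bibitem{EL} I.~Ekeland and A.~Lazrak, \emph{Being serious about non-commitment: subgame perfect equilibrium in continuous time}, arXiv:math/0604264.

\bibitem{GD} D.~G\'erard-Varet and E.~Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc., 23 (2010), 591--609.

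\bibitem{HP} C.~Hern\'andez and D.~Possama\"i, \emph{Me, myself and I: a general theory of non-Markovian time-inconsistent stochastic control for sophisticated agents}, arXiv:2002.12572.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 4 (1977), 373--391.

\bibitem{KRS} H.~Koch, A.~R\"uland and M.~Salo, \emph{On instability mechanisms for inverse problems}, arXiv:2012.01855.

\bibitem{LSU} O.~A.~Ladyzenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, Providence, 1968.

\bibitem{LP} Q.~Lei and C.~S.~Pun, \emph{On the well-posedness of Hamilton-Jacobi-Bellman equations of the equilibrium type}, arXiv:2307.01986.

\bibitem{LO} J.~Leray and Y.~Ohya, \emph{\'Equations et syst\`emes non-lin\'eaires, hyperboliques non-stricts}, Math. Ann., 170 (1967), 167--205.

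\bibitem{Man} N.~Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, 17 (2001), 1435--1444.

\bibitem{MY} H.~Mei and J.~Yong, \emph{Equilibrium strategies for time-inconsistent stochastic switching systems}, arXiv:1712.09505.

\bibitem{MZ} H.~Mei and C.~Zhu, \emph{Closed-loop equilibrium for time-inconsistent McKean-Vlasov controlled problem}, arXiv:2002.06952.

\bibitem{Met} G.~M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441.

\bibitem{Strotz} R.~H.~Strotz, \emph{Myopia and inconsistency in dynamic utility maximization}, Rev. Econom. Stud., 23 (1955), 165--180.

\bibitem{HW} H.~Wang, \emph{Extended backward stochastic Volterra integral equations, quasilinear parabolic equations, and Feynman-Kac formula}, arXiv:1908.07168.

\bibitem{HWY} H.~Wang and J.~Yong, \emph{Time-inconsistent stochastic optimal control problems and backward stochastic Volterra integral equations}, arXiv:1911.04995.

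\bibitem{WYZ} H.~Wang, J.~Yong and J.~Zhang, \emph{Path dependent Feynman-Kac formula for forward backward stochastic Volterra integral equations}, arXiv:2004.05825.

\bibitem{WY} T.~Wang and J.~Yong, \emph{Backward stochastic Volterra integral equations --- representation of adapted solutions}, arXiv:1802.03659.

\bibitem{WYZZ} Z.~Wang, X.~Yu, J.~Zhang and Z.~Zhou, \emph{Equilibrium under time-inconsistency: a new existence theory by vanishing entropy regularization}, arXiv:2603.10321.

\bibitem{WeiY} Q.~Wei and J.~Yong, \emph{A time-inconsistent stochastic optimal control problem in an infinite time horizon}, arXiv:2509.14495.

\bibitem{WYY} Q.~Wei, J.~Yong and Z.~Yu, \emph{Time-inconsistent recursive stochastic optimal control problems}, SIAM J. Control Optim., 55 (2017), 4156--4201.

\bibitem{Y11} J.~Yong, \emph{A deterministic linear quadratic time-inconsistent optimal control problem}, Math. Control Relat. Fields, 1 (2011), 83--118.

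\bibitem{Y12} J.~Yong, \emph{Time-inconsistent optimal control problems and the equilibrium HJB equation}, Math. Control Relat. Fields, 2 (2012), 271--329.

\end{thebibliography}
\end{document}
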